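\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\Dyck}{\textsf{Dyck}}
\newcommand{\ED}{\mathsf{ed_D}}
\newcommand{\dd}{\mathinner{\ldotp\ldotp}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\sh}[1]{\textup{\texttt{#1}}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\lev}{\mathsf{level}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Simple Cubic Algorithm for the $k$-Dyck Edit Distance Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
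\maketitle

\begin{abstract}
In the $k$-\Dyck{} edit distance problem, one is given $n$ parentheses of several types and must find the least number of insertions, deletions, and substitutions that balance them, provided that this number is at most $k$.
Fried et al.\ [SODA'22, TALG'24] solved the problem in $O(n+k^{4.544184})$ randomized time and in $O(n+k^{4.853059})$ deterministic time.
Building on their decomposition of the input into trapezoids and clusters, di Gravina recently obtained $O(n+k^3\log^2 k)$ time.

We give a deterministic $O(n+k^3)$-time algorithm with a short, self-contained analysis.
The algorithm is a single greedy search in order of cost.
It needs neither the decomposition nor matrix multiplication, and its only data structures are arrays, lists, and an index for longest common prefixes.
\end{abstract}

\section{Introduction}\label{sec:intro}
Nested structure in programs and documents is usually marked by parentheses of several types.
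The well-formed strings of parentheses are called \emph{\Dyck{} sequences}.
They are the empty string and the strings $xEyF$, where $E$ and $F$ are \Dyck{} sequences and $xy$ is a \emph{matching pair}, that is, an opening parenthesis followed by the closing parenthesis of the same type.
We call these occurrences of $x$ and $y$ \emph{partners}.

\subsubsection*{\Dyck{} edit distance.}
For a string $S$ of $n$ parentheses, let $\ED(S)$ be the edit distance from $S$ to the nearest \Dyck{} sequence.
Insertions, deletions, and substitutions have unit cost, and a substitution may change both the type and the orientation of a parenthesis.
Dynamic programming over substrings finds $\ED(S)$ in cubic time (see~\cite{AP72}), and fast matrix multiplication leads to subcubic algorithms~\cite{BGSW19,CDXZ22}.
A truly subcubic combinatorial algorithm would refute the combinatorial clique conjecture~\cite{ABW15,Chang16}.
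This barrier motivates the study of approximation~\cite{Saha14,DKS22} and of inputs that contain few errors.

\subsection{The $k$-Dyck edit distance problem.}
Here a positive integer $k$ is given along with $S$, and the required output is $\min\{\ED(S),k+1\}$.
Backurs and Onak~\cite{BO16} introduced the problem and solved it in $O(n+k^{16})$ time.

\subsubsection*{The algorithms of Fried et al.~\cite{FGKKPS24}.}
Fried, Golan, Kociumaka, Kopelowitz, Porat, and Starikovskaya restrict the split points of the cubic dynamic program, and then decompose $S$ into a tree of \emph{trapezoids} and \emph{clusters}.
A separate procedure for each kind of node gives $O(n+k^5)$ time.
Their main theorem lowers the exponent to $4.853059$ deterministically and to $4.544184$ with high probability, by means of a Valiant-style recursion and rectangular $(\min,+)$ products.
D\"urr~\cite{Durr23} found the randomized bound independently, and Jin et al.~\cite{JPSX26} derandomized the underlying product.

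\subsubsection*{The algorithm of di Gravina~\cite{dG26}.}
The best previous bound that we know of is $O(n+k^3\log^2(2+k))$, and it is attained without matrix multiplication.
Di Gravina takes the restricted recurrence, the decomposition, and the trapezoid procedure from~\cite{FGKKPS24}, and replaces the cluster procedure.
He shows that a combination of distance and height is monotone, stores each row of the table by its thresholds, and locates these thresholds using segment trees and dynamic interval stabbing.

\subsubsection*{Our results.}
We prove the following theorem directly.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for a string $S$ of $n$ parentheses and an integer $k\ge1$, returns $\min\{\ED(S),k+1\}$ in $O(n+k^3)$ time.
\end{theorem}

Theorem~\ref{thm:main} implies both bounds of~\cite[Theorem 1.1]{FGKKPS24}, and it removes the logarithmic factors from the bound of~\cite{dG26}.
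We work in the usual word RAM model, with types encoded by integers of $O(\log n)$ bits, and we may assume that $k\le n$.
The proof uses one outside result, on which the earlier algorithms also rely.

\begin{fact}[\cite{KSB06,FH06}]\label{fct:lcp}
A string of length $O(n)$ over the alphabet $[0\dd n^{O(1)}]$ can be preprocessed deterministically in $O(n)$ time so that the length of the longest common prefix of any two suffixes is available in $O(1)$ time.\footnote{We write $[i\dd j]$ for $\{i,\ldots,j\}$ and $S[i\dd j)$ for $S[i]\cdots S[j-1]$. Strings are indexed from $0$.}
\end{fact}

\subsection{Algorithmic Overview and Organization.}

\subsubsection*{Valleys and items.}
Draw $S$ as a path that rises at opening parentheses and falls at closing ones.
Once adjacent matching pairs are cancelled, we may assume that the path has $O(k)$ valleys.
Our algorithm grows repaired substrings outward from the peaks.
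An \emph{item} records such a substring, the cost $v$ paid for it, and the numbers $a$ and $b$ of parentheses that remain before the nearest valleys on its left and right.
An item can absorb matching pairs for free, absorb one or two parentheses at unit cost, or join another item at a valley.

\subsubsection*{Pruning.}
Items are processed in order of cost, and two constant-time tests discard items for which a better one is known.
Correctness rests on two facts from Section~\ref{sec:comb}.
Erasing equally many parentheses from both sides of a peak never increases the distance (Corollary~\ref{cor:erase}), and an optimal repair can always start at a peak (Lemma~\ref{lm:peak}).

\subsubsection*{Counting.}
We group the items into \emph{tracks} by their two valleys, the sign of $a-b$, and the value $2v-|a-b|$.
There are $O(k^3)$ possible tracks, but a monotone potential shows that the surviving items occupy only $O(k^2)$ of them.
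This bounds both the number of surviving items and the number of joins by $O(k^3)$.
Section~\ref{sec:alg} contains the algorithm and its analysis.

\subsubsection*{Relation to earlier techniques.}
The reduction to few valleys is due to Backurs and Onak~\cite{BO16}.
Alternating single edits with free matches is the diagonal method for string edit distance~\cite{Ukk85,Myers86,LV88}, which was adapted to parentheses in~\cite{BO16,FGKKPS24}.
The insight that joins are needed only next to valleys comes from~\cite{FGKKPS24}.
The monotonicity of the potential, Lemma~\ref{lm:erase}(b), is di Gravina's~\cite[Lemma 3.1]{dG26}; we reprove it, and we need it only to bound the running time.
Wang~\cite{Wang26} uses a two-string analogue of Corollary~\ref{cor:erase}(a) as a dominance rule.
Offsetting the cost by the diagonal goes back at least to Wu et al.~\cite{WMMM90}, and exploring derivations in order of cost goes back to Knuth~\cite{Knuth77}.
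Our contribution is to show that one pruned search handles the whole string, and to bound its size.

\section{Combinatorial observations}\label{sec:comb}
The \emph{shape} of a string is obtained by forgetting the types.
Let $h(X)$ be the number of opening parentheses in $X$ minus the number of closing ones.
Let $\overline X$ be $X$ read backwards with every orientation flipped.
This map preserves $\ED$ and negates $h$; all appeals to symmetry refer to it.
For strings $U,W,X,Z$ and a parenthesis $x$, we have
\begin{equation}\label{eq:basic}
\ED(UZW)\le \ED(Z)+\ED(UW),\qquad \ED(UW)\le \ED(UxW)+1,\qquad |h(X)|\le 2\,\ED(X).
\end{equation}
Indeed, a \Dyck{} sequence inserted into another one gives a \Dyck{} sequence, inserting $x$ takes one edit, and an edit changes $h$ by at most $2$.

A \emph{repair} of $X$ turns it into a \Dyck{} sequence by deleting or substituting exactly $\ED(X)$ of its parentheses.
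A repair always exists: dropping an inserted parenthesis and its partner from the target sequence saves an insertion and adds at most one deletion.

\begin{lemma}\label{lm:erase}
Let $U,Z,W$ be strings with $|Z|=2$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\ED(UW)\le\ED(UZW)+1$. If $Z$ has shape \sh{()}, then $\ED(UW)\le \ED(UZW)$.
\item $\ED(W)\le \ED(ZW)+h(Z)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a repair that turns $UZW$ into $U'Z'W'$ and spends $e$ edits on turning $Z$ into $Z'$. Then
\[\ED(UW)\le \ED(UZW)-e+\ED(U'W').\]
If $Z'$ has shape \sh{()}, then its two parentheses are partners, so $\ED(U'W')=0$.
In all other cases, $\ED(U'W')\le1$.
This is clear if $|Z'|\le1$.
Otherwise, $Z'=xy$ lies in a substring of the form
\[xy\,E\,\overline y\,F\,\overline x,\qquad \overline y\,E\,\overline x\,F\,xy,\qquad\text{or}\qquad \overline x\,E\,xy\,F\,\overline y,\]
for the shapes \sh{((}, \sh{))}, and \sh{)(}, respectively, where $E$ and $F$ are \Dyck{} sequences.
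After $xy$ is erased, one substitution makes the two former partners match each other.

Part (a) follows, since either $e\ge1$ or $Z'=Z$.
For (b), let $U$ be empty.
The shapes \sh{((} and \sh{()} are covered by (a).
If $Z$ starts with a closing parenthesis, then that parenthesis must be edited, so $e\ge1$; this settles the shape \sh{)(}.
For the shape \sh{))}, either $e=2$, or $e=1$ and the second parenthesis is untouched.
In the latter case its partner precedes it, so $Z'$ has shape \sh{()}.
Both cases give $\ED(W)\le\ED(ZW)-1$.
\end{proof}

Define the \emph{potential} of a string as $\Phi(X)=2\,\ED(X)+h(X)$.

\begin{corollary}\label{cor:erase}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $Z$ consists of $\alpha$ opening parentheses followed by $\beta$ closing parentheses, then
$\ED(UW)\le \ED(UZW)+\ceil{|\alpha-\beta|/2}$.
\item If $W$ is a suffix of $X$, then $\Phi(W)\le\Phi(X)+3$.
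\end{enumerate}
\end{corollary}
\begin{proof}
For (a), erase $\min\{\alpha,\beta\}$ substrings of shape \sh{()} from $Z$, and then erase the rest in $\ceil{|\alpha-\beta|/2}$ groups of at most two parentheses.
Apply Lemma~\ref{lm:erase}(a) or~\eqref{eq:basic} at each step.
For (b), erasing the first two parentheses of a string does not increase $\Phi$, by Lemma~\ref{lm:erase}(b).
At the end we may have to erase a single parenthesis, which increases $\Phi$ by at most $3$.
\end{proof}

\begin{definition}[Valleys and peaks]
The \emph{positions} $0,\ldots,|T|$ of a string $T$ are the boundaries between its parentheses, including both ends.
A position is a \emph{valley} if a closing parenthesis immediately precedes it and an opening one immediately follows it.
It is a \emph{peak} if neither of these two conditions holds.
In particular, the ends of $T$ may be peaks.
\end{definition}

\begin{claim}[cf.~\cite{BO16}]\label{clm:reduce}
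In $O(n)$ time, we can either solve the problem or reduce it to the case where $S$ is non-empty, has at most $k+1$ valleys, and has no non-empty \Dyck{} sequence as a substring.
\end{claim}
\begin{proof}
Using a stack, erase adjacent matching pairs until none is left.
By~\eqref{eq:basic} and Lemma~\ref{lm:erase}(a), this preserves $\ED(S)$.
If $S$ becomes empty, return $0$.
Between any two consecutive valleys there is a substring of shape \sh{()}.
It is not a matching pair, so every repair edits it.
Hence we may return $k+1$ if there are more than $k+1$ valleys.
\end{proof}

\begin{definition}[Pieces]
A \emph{piece} is a string of length $1$ or $2$ whose shape is not \sh{)(}.
If $T=UZW$, then the piece $Z$ is \emph{optimal} in $T$ if $\ED(T)=\ED(Z)+\ED(UW)$, and it \emph{touches} the positions $|U|,\ldots,|UZ|$.
\end{definition}

A piece $Z$ has $\ED(Z)=1$ unless it is a matching pair.
By~\eqref{eq:basic}, to show that $Z$ is optimal it suffices to check that $\ED(Z)+\ED(UW)\le\ED(T)$.

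\begin{lemma}\label{lm:peak}
Every non-empty string $T$ has an optimal piece that touches a peak.
\end{lemma}
\begin{proof}
We first find some optimal piece.
If a repair of $T$ deletes a parenthesis, take that parenthesis.
If no repair deletes anything, fix a repair and take two adjacent parentheses that it makes partners.
Their shape is not \sh{)(}, since otherwise both would be substituted and could be deleted instead.

Let $T=UZW$ with $Z$ optimal, and proceed by induction on $|T|$.
Suppose that $Z$ touches no peak.
Then its shape is not \sh{()}, so by symmetry we may assume that it consists of opening parentheses.
As the position after $Z$ is not a peak, $W$ starts with an opening parenthesis $x$.
By induction, $UW$ has an optimal piece $Y$ touching a peak of $UW$.
This peak is not the position $|U|$, which is followed by $x$.
Writing $R$ for $UW$ with $Y$ erased, we have
\[\ED(T)=\ED(Z)+\ED(Y)+\ED(R).\]

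\textbf{Case 1: $Y$ lies within $U$ or within $W$.}
Then $Y$ also touches a peak of $T$.
Erasing $Y$ from $T$ leaves a string of distance at most $\ED(Z)+\ED(R)$, so $Y$ is optimal in $T$.

\textbf{Case 2: $Y=yx$, where $y$ is the last parenthesis of $U$.}
Since $Y$ is a piece, $y$ is opening, so the peak is the position after $x$.
Thus $yZx$ consists of three or four opening parentheses and ends at a peak of $T$, and $\ED(T)=2+\ED(R)$.
Erasing the last two of them leaves $R$ with one piece inserted, which has distance at most $1+\ED(R)$.
Hence these two parentheses form the required piece.
\end{proof}

\section{$O(n+k^3)$-time algorithm}\label{sec:alg}
Let $S$ be as in Claim~\ref{clm:reduce}.
Let $0=m_0<m_1<\dots<m_r=|S|$ be its valleys together with its two ends, so that $r\le k+2$.
A \emph{cell} is a pair $(p,q)$ with $0\le p<q\le r$, and we write $S_{p,q}=S[m_p\dd m_q)$.

\subsection{Definitions and basic properties.}

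\begin{definition}[Item]
An \emph{item} of the cell $(p,q)$ is a tuple $(p,q,a,b,v)$ of non-negative integers such that $S_{p,q}=AXB$, where $A$ consists of $a$ opening parentheses, $B$ consists of $b$ closing parentheses, and $\ED(X)\le v\le k$.
We call $X$ its \emph{core} and $v$ its \emph{cost}.
The item is \emph{complete} if $a=b=0$.
\end{definition}

The string $S_{p,p+1}$ has no valley, so the cell $(p,p+1)$ has an item with an empty core and cost~$0$.
We call these $r$ items the \emph{seeds}.
Further items come from three rules.
A rule applies only if the entries of its result are non-negative and the resulting cost is at most $k$.
\begin{description}
\item[Extend.] From $(p,q,a,b,v)$, obtain $(p,q,a-\alpha,b-\beta,v+1)$, where $\alpha,\beta\ge0$ and $\alpha+\beta\in\{1,2\}$.
\item[Join.] From $(p,t,a,b,v)$ and $(t,q,a',b',v')$ with $b+a'\le1$, obtain
\[(p,\ q,\ a-a',\ b'-b,\ v+v'+b+a').\]
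\item[Slide.] While the last parenthesis of $A$ and the first parenthesis of $B$ exist and form a matching pair, move both into the core. The cost is unchanged.
\end{description}

\begin{fact}\label{fct:rules}
The rules produce items.
The result of an extension or a join costs strictly more than each item from which it is obtained.
\end{fact}
\begin{proof}
Erase the old core or cores from the new core.
After a slide, or a join with $b=a'=0$, a \Dyck{} sequence remains.
After an extension, a piece remains.
After a join with $a'=1$ or $b=1$, a piece of shape \sh{((} or \sh{))}, respectively, remains.
So the first assertion follows from~\eqref{eq:basic}.
The second needs an argument only for a join with $b=a'=0$.
There, each old core contains a parenthesis adjacent to the valley $m_t$, so $v,v'\ge1$ by Claim~\ref{clm:reduce}.
\end{proof}

\begin{definition}[Dominance and tracks]
Let $P=(p,q,a,b,v)$ be an item.
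An item $P'=(p,q,a',b',v')$ of the same cell \emph{dominates} $P$ if
\[a'\le a,\qquad b'\le b,\qquad\text{and}\qquad |(a-b)-(a'-b')|\le 2(v-v').\]
Let $\lev(P)=2v-|a-b|$ and $\gap(P)=\min\{a,b\}$.
The \emph{track} of $P$ is $(p,q,\operatorname{sgn}(a-b),\lev(P))$.
\end{definition}

\begin{claim}\label{clm:dominate}
With this notation, $P'$ dominates $P$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $P'$ is obtained by sliding $P$;
\item $P'$ is complete and $2v'\le\lev(P)$;
\item $P'$ and $P$ have the same track, $v'\le v$, and $\gap(P')\le\gap(P)$.
\end{enumerate}
\end{claim}
\begin{proof}
Cases (a) and (b) are immediate from the definition.
In case (c), assume by symmetry that $a\ge b$ and $a'\ge b'$.
Equality of the levels gives $(a-b)-(a'-b')=2(v-v')\ge0$.
The inequality between the gaps reads $b'\le b$, and so $a'\le a$ as well.
\end{proof}

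\subsection{The Algorithm.}
Algorithm~\ref{alg:main} keeps a list $Q_v$ of items for each cost $v$.
An item that is ever placed in one of these lists is called a \emph{candidate}, and some candidates are \emph{accepted}.
The entry $G[\tau]$ holds the least gap accepted so far on the track $\tau$.
The entry $C[p,q]$ holds the least cost of a complete item accepted so far in the cell $(p,q)$.

\begin{algorithm}[ht]
\caption{Computing $\min\{\ED(S),k+1\}$.}\label{alg:main}
\begin{algorithmic}[1]
\STATE set all entries of $G$ and $C$ to $\infty$; put the seeds in $Q_0$; let $Q_1,\ldots,Q_k$ be empty
\FOR{$v:=0$ to $k$}
  \FORALL{tracks $\tau$ that occur in $Q_v$}
    \STATE let $P=(p,q,a,b,v)$ have the least gap among the items of $Q_v$ on $\tau$
    \IF{$\gap(P)<G[\tau]$ and $\lev(P)<2\,C[p,q]$}
      \STATE accept $P$ and set $G[\tau]:=\gap(P)$; if $P$ is complete, set $C[p,q]:=v$
      \FORALL{extensions of $P$, and joins of $P$ with an accepted item on either side}
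        \STATE slide the resulting item and append it to the list for its cost
      \ENDFOR
    \ENDIF
  \ENDFOR
\ENDFOR
\RETURN $\min\{C[0,r],k+1\}$
\end{algorithmic}
\end{algorithm}

By Fact~\ref{fct:rules}, the list $Q_v$ is final when round $v$ begins.
By Claim~\ref{clm:dominate}(b) and~(c), a candidate that is never accepted is dominated by a different candidate.
Also, no candidate can slide any further; for the seeds, this follows from Claim~\ref{clm:reduce}.

\subsubsection*{Correctness.}
A complete item of the cell $(p,q)$ costs at least $\ED(S_{p,q})$.
Correctness therefore follows from the next lemma, applied to the cell $(0,r)$.

\begin{lemma}\label{lm:correct}
If $\ED(S_{p,q})\le k$, then the algorithm accepts the item $(p,q,0,0,\ED(S_{p,q}))$.
\end{lemma}
\begin{proof}
A \emph{cover} is a sequence of items $P_1,\ldots,P_s$ whose cells are $(p_0,p_1),\ldots,(p_{s-1},p_s)$, with $p_0=p$ and $p_s=q$.
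Let $A_iX_iB_i$ be the factorization of $P_i$, and let $v_i$ be its cost.
Erasing all the cores from $S_{p,q}$ leaves the string
\[T=A_1B_1\,A_2B_2\cdots A_sB_s.\]
The \emph{size} of the cover is $|T|+s$, and its \emph{value} is $v_1+\dots+v_s+\ED(T)$.
By~\eqref{eq:basic}, the value is at least $\ED(S_{p,q})$.
We call the cover \emph{tight} if equality holds.

Suppose that an item $P$ of a tight cover is replaced by an item $P'$ that dominates it.
This erases from $T$ a substring of $a-a'$ opening parentheses followed by $b-b'$ closing ones.
By Corollary~\ref{cor:erase}(a), $\ED(T)$ grows by at most $v-v'$, so the cover stays tight.
Moreover, if $P'\ne P$, then the size decreases.
Otherwise $T$ would be unchanged and $v'<v$, giving a value below $\ED(S_{p,q})$.

The seeds of $(p,p+1),\ldots,(q-1,q)$ form a tight cover.
Among all tight covers that consist of candidates, fix one of minimum size.
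By the previous paragraph, none of its items is dominated by a different candidate, so all of them are accepted.
This has the following consequence.
\begin{quote}
$(*)$\quad Extending an item $P_i$, or joining $P_i$ with $P_{i+1}$, never preserves the value.
\end{quote}
Indeed, suppose that such a step preserves the value.
The new item then costs at most $\ED(S_{p,q})\le k$, so the algorithm produces it and slides it into a candidate.
The step reduces the size, and by Claim~\ref{clm:dominate}(a) the slide keeps the cover tight.
This contradicts minimality.

By $(*)$, the string $B_iA_{i+1}$ is non-empty for every $i<s$, as otherwise $P_i$ and $P_{i+1}$ could be joined at no extra cost.
Suppose that $T$ is non-empty.
By Lemma~\ref{lm:peak}, it has an optimal piece $Z$ that touches a peak.

\textbf{Case 1: $Z$ lies within a single $A_iB_i$.}
Of the positions of $A_iB_i$, including its ends, only the one between $A_i$ and $B_i$ can be a peak of $T$.
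So $Z$ is a suffix of $A_i$ followed by a prefix of $B_i$, and some extension of $P_i$ erases exactly $Z$ from $T$.
Since $P_i$ cannot slide, $Z$ is not a matching pair.

\textbf{Case 2: $Z=yx$, where $y$ ends $A_iB_i$ and $x$ begins $A_jB_j$ for some $i<j$.}
The shape of $Z$ is not \sh{)(}, so by symmetry we may assume that $y$ is opening.
Then $B_i$ is empty, and hence $A_{i+1}$ is not.
Thus $j=i+1$ and $x$ is opening.
The peak must be the position after $x$, so $A_{i+1}=x$.
The join of $P_i$ and $P_{i+1}$ therefore erases exactly $Z$ from $T$.

In both cases, the total cost grows by $1$ and $\ED(T)$ drops by $\ED(Z)=1$, which contradicts $(*)$.
Hence $T$ is empty.
It follows that $s=1$, and that the accepted item $P_1$ is complete and has cost $\ED(S_{p,q})$.
\end{proof}

\subsubsection*{Runtime.}
Every accepted item $P=(p,q,a,b,v)$ satisfies
\begin{equation}\label{eq:level}
\lev(P)\le 2\,\ED(S_{p,q}).
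\end{equation}
Otherwise we would have $\ED(S_{p,q})<v\le k$.
By Lemma~\ref{lm:correct}, the entry $C[p,q]$ would then equal $\ED(S_{p,q})$ before round $v$, and $P$ would fail the second test.

\begin{lemma}\label{lm:tracks}
For each $q$, the accepted items $(\cdot,q,a,b,\cdot)$ with $a\ge b$ lie on $O(k)$ tracks.
For each $p$, the accepted items $(p,\cdot,a,b,\cdot)$ with $a\le b$ lie on $O(k)$ tracks.
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the first statement.
Fix $q$ and the sign of $a-b$, which is $0$ or $1$.
For any item $P=(p,q,a,b,v)$ with this sign and with core $X$, the bound $|h(X)|\le 2v$ gives
\begin{equation}\label{eq:phi}
\varphi(P):=\lev(P)+h(S_{p,q})=2v+h(X)\in[0\dd 4k].
\end{equation}
The pair $(p,\varphi(P))$ determines the track of $P$.
We show that, for accepted items, the single integer $\varphi(P)-5p$ already determines this pair.

Let $P$ and $P'$ be such accepted items in cells $(p,q)$ and $(p',q)$ with $p'<p$, and let $A'X'B'$ be the factorization of $P'$.
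The closing parenthesis $S[m_p-1]$ is not in $A'$, so $S_{p,q}$ is a suffix of $X'B'$.
Since $B'$ splits into $\ceil{|B'|/2}$ pieces, we have $\Phi(B')\le1$.
Using~\eqref{eq:level}, Corollary~\ref{cor:erase}(b), and~\eqref{eq:basic} in turn, we get
\[\varphi(P)\le\Phi(S_{p,q})\le\Phi(X'B')+3\le\Phi(X')+\Phi(B')+3\le\varphi(P')+4.\]
Hence $\varphi(P)-5p<\varphi(P')-5p'$.
So $\varphi(P)-5p$ determines $p$, and then also $\varphi(P)$.
This integer lies in $[-5r\dd 4k]$, and $r\le k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Claim~\ref{clm:reduce}, build the index of Fact~\ref{fct:lcp} for $S\overline S$, and compute $h$ for every prefix of $S$.
This takes $O(n)$ time.
Then run Algorithm~\ref{alg:main}, which is correct by Lemma~\ref{lm:correct}.

We first count the extensions.
By Lemma~\ref{lm:tracks}, the accepted items lie on $O(k^2)$ tracks, and each round accepts at most one item per track.
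So there are $O(k^3)$ accepted items, each with at most five extensions.

For the joins, we keep two lists at each valley $m_t$: the accepted items $(\cdot,t,a,b,\cdot)$ with $b\le1$, and the accepted items $(t,\cdot,a,b,\cdot)$ with $a\le1$.
An item that enters one list is tried against every item of the other.
We claim that the first list has $O(k)$ items.
Those with $a\ge b$ lie on $O(k)$ tracks and have gap $0$ or $1$.
Accepted gaps strictly decrease along a track, so each track contributes at most two of them.
The remaining items have the form $(p,t,0,1,v)$.
By~\eqref{eq:basic} and~\eqref{eq:level}, they satisfy $\ED(S_{p,t})-1\le v\le\ED(S_{p,t})$, so each $p$ contributes at most two of them.
The second list is symmetric.
Thus $O(k^2)$ pairs are tried at each valley, and $O(k^3)$ in total.

Finally, each candidate takes constant time.
A slide is one longest common prefix query on $\overline A$ and $B$, with the answer capped at $\min\{a,b\}$.
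By~\eqref{eq:phi} and its symmetric form, a cell and a sign confine the level to a known range of $4k+1$ integers.
Hence $G$ is a plain array of size $O(k^3)$.
A second such array, together with a list of the entries used in the current round, selects the least gap on each track in $O(|Q_v|)$ time.
The total running time is $O(n+k^3)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABW15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
If the current clique algorithms are optimal, so is Valiant's parser.
In \emph{FOCS}, 2015.

\bibitem{AP72}
A.~V. Aho and T.~G. Peterson.
A minimum distance error-correcting parser for context-free languages.
\emph{SIAM J. Comput.}, 1(4), 1972.

\bibitem{BO16}
A.~Backurs and K.~Onak.
Fast algorithms for parsing sequences of parentheses with few errors.
In \emph{PODS}, pages 477--488, 2016.

\bibitem{BGSW19}
K.~Bringmann, F.~Grandoni, B.~Saha, and V.~Vassilevska Williams.
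Truly subcubic algorithms for language edit distance and RNA folding via fast bounded-difference min-plus product.
\emph{SIAM J. Comput.}, 48(2), 2019.

\bibitem{Chang16}
Y.-J. Chang.
Hardness of RNA folding problem with four symbols.
In \emph{CPM}, 2016.

\bibitem{CDXZ22}
S.~Chi, R.~Duan, T.~Xie, and T.~Zhang.
Faster min-plus product for monotone instances.
In \emph{STOC}, 2022.

\bibitem{DKS22}
D.~Das, T.~Kociumaka, and B.~Saha.
Improved approximation algorithms for Dyck edit distance and RNA folding.
In \emph{ICALP}, 2022.

\bibitem{dG26}
F.~di Gravina.
Deterministic combinatorial $k$-Dyck edit distance in $O(n)+\widetilde O(k^3)$ time.
arXiv:2612.06163, 2026.

\bibitem{Durr23}
A.~D\"urr.
Improved bounds for rectangular monotone min-plus product and applications.
\emph{Inf. Process. Lett.}, 181:106358, 2023.

\bibitem{FH06}
J.~Fischer and V.~Heun.
Theoretical and practical improvements on the RMQ-problem, with applications to LCA and LCE.
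In \emph{CPM}, 2006.

\bibitem{FGKKPS24}
D.~Fried, S.~Golan, T.~Kociumaka, T.~Kopelowitz, E.~Porat, and T.~Starikovskaya.
An improved algorithm for the $k$-Dyck edit distance problem.
\emph{ACM Trans. Algorithms}, 20(3), Article 26, 2024.
Preliminary version in \emph{SODA} 2022; arXiv:2111.02336.

\bibitem{JPSX26}
C.~Jin, J.~Park, B.~Saha, and Y.~Xu.
Deterministic monotone min-plus product and convolution.
In \emph{ICALP}, 2026; arXiv:2605.07150.

\bibitem{KSB06}
J.~K\"arkk\"ainen, P.~Sanders, and S.~Burkhardt.
Linear work suffix array construction.
\emph{J. ACM}, 53(6), 2006.

\bibitem{Knuth77}
D.~E. Knuth.
A generalization of Dijkstra's algorithm.
\emph{Inf. Process. Lett.}, 6(1), 1977.

\bibitem{LV88}
G.~M. Landau and U.~Vishkin.
Fast string matching with $k$ differences.
\emph{J. Comput. Syst. Sci.}, 37(1), 1988.

\bibitem{Myers86}
E.~W. Myers.
An $O(ND)$ difference algorithm and its variations.
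\emph{Algorithmica}, 1:251--266, 1986.

\bibitem{Saha14}
B.~Saha.
The Dyck language edit distance problem in near-linear time.
In \emph{FOCS}, 2014.

\bibitem{Ukk85}
E.~Ukkonen.
Algorithms for approximate string matching.
\emph{Information and Control}, 64, 1985.

\bibitem{Wang26}
J.~Wang.
Bounded weighted edit distance with metric costs.
arXiv:2611.13984, 2026.

\bibitem{WMMM90}
S.~Wu, U.~Manber, G.~Myers, and W.~Miller.
An $O(NP)$ sequence comparison algorithm.
\emph{Inf. Process. Lett.}, 35(6), 1990.

\end{thebibliography}
\end{document}
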